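\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\BUC}{\operatorname{BUC}}

\begin{document}
\title{Commutative $G$-invariant Toeplitz C$^\ast$-algebras on the Fock space without spectral synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
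\maketitle

\begin{abstract}
We give a short proof of the theorem of Fulsche and Rodriguez Rodriguez on Toeplitz algebras whose symbols are invariant under a closed group of translations. The theorem identifies the commutant of such an algebra and decides when the algebra is commutative. In place of spectral synthesis and Correspondence Theory, we use a division by a Gaussian and the uniqueness theorem for Fourier transforms. We then obtain one formula for the Gelfand transform which covers all the commutative cases.
\end{abstract}

\section{Introduction}

Symmetries of the symbols are a rich source of commutative Toeplitz algebras. On the Fock space $F^2$ over $\C^d$, Esmeral and Vasilevski \cite{EV} studied the commutative algebras which arise from invariance along a Lagrangian subspace. Fulsche and Rodriguez Rodriguez \cite{FR} settled the case of an arbitrary closed subgroup $G\subset\C^d$. Let $\cT_G$ be the $C^\ast$-algebra generated by the Toeplitz operators with bounded $G$-invariant symbols, let $\cA_G$ be the commutant of the Weyl operators $W_z$, $z\in G$, and let $G^\sigma$ be the symplectic annihilator of $G$. Their main result says that $\cT_G$ is the part of $\cA_G$ lying in the full Toeplitz algebra, that $\cA_G$ is generated by the $W_\xi$ with $\xi\in G^\sigma$, and that
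\begin{align*}
\cT_G'=\cA_G'=\cA_{G^\sigma},\qquad\qquad \cT_G\text{ is commutative}\iff G\supset G^\sigma .
\end{align*}

The proof in \cite{FR} starts from the theorem that closed subgroups are sets of spectral synthesis. It carries this theorem over to operators by Werner's Correspondence Theory \cite{Werner,Fulsche}, which in turn rests on Wiener's approximation theorem. Parts of the result can be reached in other ways. Fulsche and F\"urst \cite{FF} treat the case $G=G^\sigma$ by an induced representation, a Borel cross section and the Stone--von Neumann theorem. The formula for $\cA_G'$ belongs to an older family of commutation theorems: see Araki \cite{Araki} for subspaces, Takesaki \cite{Takesaki} and Rieffel \cite{Rieffel76} for product subgroups, and \cite{Rieffel88,FK} for approaches through Poisson summation and lattice expansions.

The purpose of this note is to show that the whole theorem follows from two facts, each proved in a few lines:
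\begin{itemize}
\item Every operator in $\cA_G$ is a limit of Toeplitz operators with continuous $G$-invariant symbols (Lemma \ref{lem:approx}).
\item These Toeplitz operators commute with $\cA_{G^\sigma}$ (Lemma \ref{lem:commute}).
\end{itemize}
The argument for the first is that of Dewage and Mitkovski \cite[proof of Theorem 4.2]{DM}, who used it for norm density; we need only its Gaussian case, in which Wiener's division lemma is trivial. The second applies Fourier uniqueness on $\C^d/G$ to the identity of Berger and Coburn \cite{BC} expressing Weyl operators as Toeplitz operators. Our contribution is the observation that these two facts suffice, for all $G$ at once. Spectral synthesis serves to recover the invariance of an operator from its spectrum. Here the invariance is given from the start, and we keep it throughout.

Section 2 contains the approximation step, and Section 3 proves the theorem. In Section 4, which is not needed for that proof, we derive the Gelfand theory without classifying the subgroups. We do not revisit two side results of \cite{FR}, the normal form of Lagrangian subgroups and the classification of all shift-invariant von Neumann algebras.

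\section{Approximation by Toeplitz operators}

\subsection{A recap of operators on the Fock space}

Let $g(z)=\pi^{-d}e^{-|z|^2}$ and $d\mu=g\,dz$. The Fock space $F^2$ consists of the entire functions in $L^2(\C^d,\mu)$. We write
\begin{align*}
k_z(w)=e^{w\cdot\overline z-|z|^2/2},\qquad \sigma(z,w)=2\im(z\cdot\overline w),\qquad e_\xi(z)=e^{i\sigma(z,\xi)},
\end{align*}
so that $\langle u,k_z\rangle=u(z)e^{-|z|^2/2}$ for $u\in F^2$. The Weyl operators $W_zu(w)=k_z(w)u(w-z)$ are unitary and strongly continuous in $z$. They satisfy $W_z1=k_z$ and $W_zW_w=e^{-\frac i2\sigma(z,w)}W_{z+w}$. Functions and operators are shifted by $\alpha_z(f)=f(\cdot-z)$ and $\alpha_z(A)=W_zAW_{-z}$. In particular,
\begin{align}\label{eq:ccr}
\alpha_z(W_\xi)=e^{-i\sigma(z,\xi)}W_\xi .
\end{align}

The Toeplitz operator with symbol $f\in L^\infty(\C^d)$ and the Berezin transform of $A\in\cL(F^2)$ are defined by
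\begin{align*}
\langle T_fu,v\rangle=\int_{\C^d}fu\overline v\,d\mu,\qquad \widetilde A(z)=\langle Ak_z,k_z\rangle .
\end{align*}
The bounded function $\widetilde A$ determines $A$. Indeed, $e^{(|z|^2+|w|^2)/2}\langle Ak_w,k_z\rangle$ is entire in $(z,\overline w)$, hence determined by its values for $w=z$, and the $k_z$ span a dense subspace. We have
\begin{align}\label{eq:berezin}
\widetilde{\alpha_z(A)}=\alpha_z(\widetilde A),\qquad \widetilde{T_f}=g\ast f,\qquad \widetilde{W_\xi}=e^{-|\xi|^2/2}e_\xi .
\end{align}
The first identity holds because $W_{-z}k_w$ is a unimodular multiple of $k_{w-z}$, the second because $|k_z|^2g=\alpha_z(g)$, and the third by \eqref{eq:ccr}. As $g\ast e_\xi=e^{-|\xi|^2}e_\xi$, comparing Berezin transforms gives
\begin{align}\label{eq:toeplitz}
\alpha_z(T_f)=T_{\alpha_z(f)},\qquad T_{e_\xi}=e^{-|\xi|^2/2}W_\xi .
\end{align}

Finally, $\cC_1$ is the $C^\ast$-algebra of all $A\in \cL(F^2)$ with $\|\alpha_z(A)-A\|\to0$ as $z\to0$. The following lemma is well known \cite{Werner,Fulsche}. It plays no role for commutants or commutativity.

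\begin{lemma}\label{lem:c1}
$T_f\in\cC_1$ for every $f\in L^\infty(\C^d)$.
\end{lemma}
\begin{proof}
For $h\in F^2$ put $(J_hu)(w)=\pi^{-d/2}\langle u,W_wh\rangle$. Moyal's identity \cite[Proposition 1.42]{FollandPS} states that $\|J_hu\|_{L^2(dw)}=\|h\|\|u\|$. Since $W_zk_w$ is a unimodular multiple of $W_wk_z$, we have $\alpha_z(T_f)=J_{k_z}^\ast M_fJ_{k_z}$, where $M_f$ is multiplication by $f$. Hence $\|\alpha_z(T_f)-T_f\|\le2\|f\|_\infty\|k_z-1\|\to0$.
\end{proof}

\subsection{Division by the Gaussian}

Fix a Schwartz function $\psi$ on $\C^d\cong\R^{2d}$ with integral $1$ and compactly supported Fourier transform, and put $\psi_t=t^{-2d}\psi(\cdot/t)$ for $t>0$. Since $\widehat g$ is smooth and has no zeros, $\widehat{\psi_t}/\widehat g$ is smooth and compactly supported. So there is a Schwartz function $\varphi_t$ with $g\ast\varphi_t=\psi_t$.

\begin{lemma}\label{lem:approx}
Let $A\in\cL(F^2)$ and $f_t=\varphi_t\ast\widetilde A$. Then $f_t$ is bounded and uniformly continuous, and $\alpha_z(f_t)=f_t$ whenever $\alpha_z(A)=A$. As $t\to0$, we have $T_{f_t}\to A$ in the weak operator topology, and in norm if $A\in\cC_1$.
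\end{lemma}
\begin{proof}
The claims on $f_t$ follow from $\varphi_t\in L^1$ and \eqref{eq:berezin}. Moreover,
\begin{align*}
T_{f_t}=\int_{\C^d}\psi(z)\,\alpha_{tz}(A)\,dz
\end{align*}
as a weak integral, because by \eqref{eq:berezin} both sides have the Berezin transform $\psi_t\ast\widetilde A$. Now $\alpha_{tz}(A)\to A$ weakly, and in norm if $A\in\cC_1$. Dominated convergence finishes the proof.
\end{proof}

\begin{remark}
Although we will not use it, the same division gives the equivalence of classical and quantum spectral synthesis \cite[Theorem 2.2]{FR}, by an argument going back to \cite{Werner}. Write $h\ast A=\int h(z)\alpha_z(A)\,dz$. A weak$^\ast$ closed, shift-invariant subspace $Y$ of $L^\infty(\C^d)$ or of $\cL(F^2)$ is stable under convolution with $L^1(\C^d)$. Since $\varphi_t\ast g\ast y\to y$ in the weak$^\ast$ topology, we have $y\in Y$ if and only if $g\ast y\in Y$. The maps $f\mapsto T_f$ and $A\mapsto\widetilde A$ are weak$^\ast$ continuous and commute with shifts, and both of their compositions are convolution with $g$. Taking preimages under them therefore gives mutually inverse bijections between the two families of subspaces. By \eqref{eq:toeplitz}, a subspace contains $e_\xi$ exactly when its partner contains $W_\xi$. So a closed set is the spectrum of only one such space of functions if and only if it is the spectrum of only one such space of operators.
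\end{remark}

\section{The invariant algebras and their commutants}

Let $G$ be a closed subgroup of $\C^d$. We denote by $L^\infty_G$ and $\BUC_G$ the $G$-invariant functions which are, respectively, essentially bounded, and bounded and uniformly continuous. Set
\begin{align*}
G^\sigma&=\{\xi\in\C^d:~\sigma(z,\xi)\in2\pi\Z\text{ for all }z\in G\},\\
\cA_G&=\{A\in\cL(F^2):~\alpha_z(A)=A\text{ for all }z\in G\},\\
\cT_G&=C^\ast(\{T_f:~f\in L^\infty_G\}).
\end{align*}
We use two textbook facts \cite[Sections 2.1 and 1.7.3]{Rudin}:
\begin{itemize}
\item \emph{Duality.} The characters of $\C^d/G$ are the $e_\xi$ with $\xi\in G^\sigma$. They separate points, that is, $(G^\sigma)^\sigma=G$.
\item \emph{Uniqueness.} A finite complex Borel measure on $\C^d/G$ which annihilates every character is zero.
\end{itemize}

\begin{lemma}\label{lem:commute}
If $f\in\BUC_G$ and $B\in\cA_{G^\sigma}$, then $T_fB=BT_f$.
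\end{lemma}
\begin{proof}
Fix $u,v\in F^2$. For every bounded symbol $f$,
\begin{align*}
\langle(T_fB-BT_f)u,v\rangle=\int_{\C^d}fh\,d\mu,\qquad\text{where }h=(Bu)\,\overline v-u\,\overline{B^\ast v}\in L^1(\mu).
\end{align*}
By \eqref{eq:toeplitz}, the left side vanishes for $f=e_\xi$ with $\xi\in G^\sigma$. Thus the image of the measure $h\,d\mu$ in $\C^d/G$ annihilates every character, and so it is zero. Hence the integral vanishes for all $f\in\BUC_G$.
\end{proof}

We can now prove the theorem of Fulsche and Rodriguez Rodriguez \cite[Corollaries 3.4, 3.6, 3.7, 3.10 and Proposition 3.9]{FR}.

\begin{theorem}\label{thm:main}
Let $G$ be any closed subgroup of $\C^d$.
\begin{enumerate}[(1)]
\item $\cT_G'=\cA_G'=\cA_{G^\sigma}$, and $\cA_G$ is the weak$^\ast$ closed span of $\{W_\xi:~\xi\in G^\sigma\}$.
\item $\cT_G$ is commutative if and only if $\cA_G$ is commutative, if and only if $G\supset G^\sigma$.
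\item $\cT_G=\cC_1\cap\cA_G$, and this algebra is the norm closure of $\{T_f:~f\in\BUC_G\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\cW=\{W_\xi:~\xi\in G^\sigma\}$, so that $\cW'=\cA_{G^\sigma}$ by definition. Then
\begin{align}\label{eq:chain}
\cW\subset\cT_G\subset\cA_G\subset\cW''.
\end{align}
The first two inclusions follow from \eqref{eq:toeplitz}. For the third, each $A\in\cA_G$ is a weak limit of operators $T_{f_t}$ with $f_t\in\BUC_G$ by Lemma \ref{lem:approx}, and these commute with $\cW'$ by Lemma \ref{lem:commute}.

(1) Since $\cW'''=\cW'$, all sets in \eqref{eq:chain} have the commutant $\cA_{G^\sigma}$. The span of $\cW$ is a unital $\ast$-algebra, so it is weak$^\ast$ dense in $\cW''$ by von Neumann's bicommutant theorem. As $\cA_G$ is weak$^\ast$ closed, it equals $\cW''$.

(2) If $\cW$ is commutative, so is $\cW''$. Hence either all sets in \eqref{eq:chain} are commutative or none is. By \eqref{eq:ccr}, $\cW$ is commutative exactly when $G^\sigma\subset(G^\sigma)^\sigma=G$.

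(3) Lemma \ref{lem:c1} and \eqref{eq:chain} give $\cT_G\subset\cC_1\cap\cA_G$. Conversely, every $A\in\cC_1\cap\cA_G$ is the norm limit of the operators $T_{f_t}\in\cT_G$, by Lemma \ref{lem:approx}.
\end{proof}

For $G=\{0\}$, part (3) says that $\cC_1$ is the full Toeplitz algebra, so this fact from \cite{Fulsche} did not have to be assumed. The description of relative commutants in \cite[Proposition 3.14]{FR} follows as well.

\begin{corollary}
The commutant of $\cT_G$ in the full Toeplitz algebra is $\cT_{G^\sigma}$. The center of $\cT_G$ is $\cT_H$, where $H$ is the closure of $G+G^\sigma$.
\end{corollary}
\begin{proof}
By (1) and (3), the two algebras in question are $\cC_1\cap\cA_{G^\sigma}=\cT_{G^\sigma}$ and $\cC_1\cap\cA_G\cap\cA_{G^\sigma}=\cC_1\cap\cA_H=\cT_H$.
\end{proof}

\section{Gelfand theory}

\subsection{A formula for all co-isotropic subgroups}

From now on, let $G\supset G^\sigma$ and $X=\C^d/G$. We identify $L^\infty_G$ with $L^\infty(X)$ and $\BUC_G$ with $\BUC(X)$. For $G=G^\sigma$, the isomorphism $\cT_G\cong\BUC(X)$ is proved in \cite{FR} by reduction to model groups, and in \cite{FF} by the Stone--von Neumann theorem. We will read it off from a covariant spectral measure, a device due to Mackey \cite{Mackey}. As in \cite{FF}, equivariance under shifts is what matches $\BUC(X)$ with $\cC_1$.

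Like every closed subgroup of $\R^{2d}$, the group $G^\sigma$ has the form $L\oplus\Z b_1\oplus\dots\oplus\Z b_m$, with a real subspace $L$ and vectors $b_j$ which are linearly independent modulo $L$. The form $\sigma$ takes values in $2\pi\Z$ on $G^\sigma\times G^\sigma$, so it vanishes on $L\times G^\sigma$. For $\xi=a+\sum_jn_jb_j$ with $a\in L$, we therefore have
\begin{align*}
V_\xi:=W_aW_{b_1}^{n_1}\cdots W_{b_m}^{n_m}=c(\xi)W_\xi,\qquad c(\xi)=\prod_{j<l}e^{-\frac i2n_jn_l\sigma(b_j,b_l)}\in\{\pm1\}.
\end{align*}
The factors commute, so $V$ is a strongly continuous unitary representation of $G^\sigma$. Fix Haar measures $dx$ on $X$ and $d\xi$ on its dual group $G^\sigma$ for which Fourier inversion holds, and let
\begin{align*}
\rho(x)=\int_{G^\sigma}c(\xi)e^{-|\xi|^2/2}\,\overline{e_\xi(x)}\,d\xi,\qquad x\in X.
\end{align*}

\begin{theorem}\label{thm:gelfand}
There is a $\ast$-isomorphism $A\mapsto\gamma_A$ from $\cT_G$ onto $\BUC(X)$. In particular, the Gelfand spectrum of $\cT_G$ is that of $\BUC(X)$. For $f\in L^\infty_G$ and $A\in\cT_G$,
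\begin{align*}
\gamma_{T_f}=\rho\ast f,\qquad\gamma_A(x)=\frac1{\rho(x)}\int_{G^\sigma}c(\xi)\langle Ak_\xi,1\rangle\,\overline{e_\xi(x)}\,d\xi\quad\text{for almost every }x.
\end{align*}
The convolution is taken on $X$, and the integral is a Fourier--Plancherel transform.
\end{theorem}
\begin{proof}
By Stone's theorem for locally compact abelian groups \cite[Chapter 4]{FollandAHA}, there is a unique projection-valued measure $E$ on $X$ with $V_\xi=\int e_\xi\,dE$ for all $\xi\in G^\sigma$. Write $\Phi(f)=\int f\,dE$. The identity
\begin{align}\label{eq:cov}
\alpha_z(\Phi(f))=\Phi(\alpha_z(f)),\qquad z\in\C^d,
\end{align}
holds for characters by \eqref{eq:ccr}, and hence for all bounded Borel functions by the uniqueness of $E$. It shows that the support of $E$ is shift-invariant, so the support is all of $X$. Consequently, $\Phi$ is an isometric $\ast$-homomorphism on $\BUC(X)$. By \eqref{eq:cov}, it maps $\BUC(X)$ into $\cC_1\cap\cA_G=\cT_G$.

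Let $\nu=\langle E(\cdot)1,1\rangle$. For $f\in\BUC(X)$ and $\xi\in G^\sigma$,
\begin{align}\label{eq:nu}
\int_Xfe_\xi\,d\nu=\langle\Phi(f)V_\xi1,1\rangle=c(\xi)\langle\Phi(f)k_\xi,1\rangle .
\end{align}
Taking $f=1$, we see that the Fourier transform of $\nu$ is $c(\xi)e^{-|\xi|^2/2}$. This function is integrable and real, and its square is $e^{-|\xi|^2}=\int e_\xi\,d\mu$. Therefore $d\nu=\rho\,dx$, the density $\rho$ is even, and $\nu\ast\nu$ is the image of $\mu$ in $X$.

By \eqref{eq:cov}, the Berezin transform of $\Phi(f)$ at $z$ is $\langle\Phi(\alpha_{-z}(f))1,1\rangle=(\rho\ast f)(z)$. For $f\in L^\infty_G$, we have $\rho\ast f\in\BUC(X)$, and the Berezin transform of $\Phi(\rho\ast f)$ is $\rho\ast\rho\ast f=g\ast f$. Thus $\Phi(\rho\ast f)=T_f$. It follows that $\Phi$ maps $\BUC(X)$ onto $\cT_G$, and that $\gamma_A:=\Phi^{-1}(A)$ satisfies the first formula.

Since $\rho\gamma_A\in L^1(X)\cap L^\infty(X)$, the second formula follows from \eqref{eq:nu} with $f=\gamma_A$ and Plancherel's theorem. We may divide by $\rho$ almost everywhere, because it is a nonzero real analytic function on the connected manifold $X$.
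\end{proof}

\subsection{The model cases}

\begin{example}
Let $d=1$ and $G=i\R$. Then $X\cong\R$, $c=1$ and $\rho(x)=\sqrt{2/\pi}\,e^{-2x^2}$ with respect to Lebesgue measure. After rescaling $x$ by $\sqrt2$, the identity $\gamma_{T_f}=\rho\ast f$ is the formula of Esmeral and Vasilevski \cite{EV}.
\end{example}

\begin{example}
Let $d=1$ and $G=\sqrt\pi(\Z+i\Z)$. Then $X\cong\mathbb T^2$ and $\cT_G\cong C(\mathbb T^2)$. With $b_1=\sqrt\pi$, $b_2=i\sqrt\pi$ and normalized Haar measure on $X$, the kernel is the theta series
\begin{align*}
\rho(x+iy)=\sum_{m,n\in\Z}(-1)^{mn}e^{-\pi(m^2+n^2)/2}\,e^{2i\sqrt\pi(nx-my)}.
\end{align*}
\end{example}

For a product of $k$ groups of the first kind and $d-k$ of the second, $\rho$ is the product of these kernels, and $\cT_G\cong\BUC(\R^k\times\mathbb T^{2(d-k)})$. This gives the Gelfand spectrum found in \cite[Theorem 4.6]{FR}, with Theorem \ref{thm:gelfand} taking the place of the coordinate formulas given there.

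\end{document}
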